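\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsfonts,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\def\CD{{\cal D}}
\def\gD{\mathfrak{D}}
\def\gm{\mathfrak{m}}
\def\gn{\mathfrak{n}}
\def\gq{\mathfrak{q}}
\def\rel{\mathfrak{r}}
\def\tA{\widetilde{A}}
\def\tS{\widetilde{S}}
\def\tZ{\widetilde{Z}}
\def\End{{\rm End}}
\def\Der{{\rm Der}}
\def\Spec{{\rm Spec}}
\def\ve{\varepsilon}
\def\ra{\rightarrow}

\begin{document}

\title{A criterion of regularity via defining relations for the ring of differential operators on an affine algebraic variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smoothness of a normal affine variety $X$ in characteristic zero is shown to be a property of the {\em abstract} ring $\CD(X)$ of differential operators. Present the ring of differential operators at a point of $X$ as a free algebra $F$ modulo an ideal of relations $\rel$. Then the point is smooth iff $1\in [F,F]+\rel^{\dim X}$. No finiteness condition on the ring is needed. For an arbitrary irreducible affine variety $X$, the ring $\CD(X)$ is Morita equivalent to the ring of differential operators on {\em some} smooth affine variety iff $X$ is Cohen--Macaulay and its normalization is smooth and bijective. This is the converse to a theorem of Ben-Zvi and Nevins. If $X$ is normal and singular then the Weyl algebra in $\dim X$ variables does not even embed in $\CD(X)$. Quotients of smooth varieties by finite groups are also recognized by the Morita class of $\CD(X)$.
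\end{abstract}

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero. Rings, subrings and homomorphisms are unital, and Morita equivalences are $K$-linear. The letter $A$ stands for a commutative affine domain of Krull dimension $d\geq 1$, with field of fractions $Q$ and {\bf normalization} $\tA$. Further, $X=\Spec(A)$, $\gm$ is a maximal ideal of $A$, $\CD(A)$ is the ring of {\bf differential operators} on $A$, and $W_d=\CD(K[x_1,\ldots,x_d])$ is the {\bf Weyl algebra}. For an algebra $F$, the linear span of all commutators is denoted by $[F,F]$. A {\bf representation} of dimension $n$ of a ring $\Lambda$ over a field $k$ is a ring homomorphism $\Lambda\ra M_n(k)$, $n\geq 1$.

If $A$ is regular then $\CD(A)$ is a simple Noetherian algebra; its generators and defining relations are the subject of Bavula's paper \cite{Bav}. Regularity can be read off from certain subalgebras of $\CD(A)$. It is equivalent to simplicity of the algebra generated by $A$ and its derivations (\cite{MR}, 15.3.8), and to simplicity of the algebra $\gD(A)$ of natural differential operators (\cite{Bav}, Theorem 1.4).

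It is much less clear how the full ring $\CD(A)$ sees singularities. For the cubic cone it is neither Noetherian nor finitely generated \cite{BGG}. For the quotient of a vector space by a finite group it is simple, Noetherian and of finite global dimension, as in the smooth case. Non-isomorphic singular varieties can have isomorphic rings of differential operators \cite{LSS}. The classical candidate for a criterion is Nakai's conjecture, that $A$ is regular iff $\CD(A)$ is generated by operators of order at most one. It implies the Zariski--Lipman conjecture \cite{Be,Re}, to which a normal surface counterexample is given in the recent preprint \cite{OAI}.

Our first result is a criterion that holds for all normal varieties. It uses neither the order filtration nor the subalgebra of functions.

\begin{theorem}\label{A}
(Criterion of regularity via defining relations) Let $A$ be normal, and let $\CD(A_\gm)=F/\rel$ be any presentation, where $F$ is a free $K$-algebra on a possibly infinite set. Then the local ring $A_\gm$ is regular iff
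\begin{equation}\label{T}
1\in [F,F]+\rel^d .
\end{equation}
\end{theorem}

Without normality one exception is unavoidable. Call $A$ {\bf cuspidal} if $A$ is Cohen--Macaulay, $\tA$ is regular, and the map $\Spec(\tA)\ra X$ is bijective. A normal algebra is cuspidal iff it is regular. The following theorem extends results of Smith and Stafford for curves \cite{SS} and of Hart and Smith for surfaces \cite{HS}.

\begin{theorem}\label{BZN}
(Ben-Zvi and Nevins, \cite{BZN}, Theorem 1.2 and Corollary 1.3) If $A$ is cuspidal then $\CD(A)$ is a simple ring that is Morita equivalent to $\CD(\tA)$.
\end{theorem}

The next two theorems show that there are no other exceptions. The first one contains Theorem \ref{A}.

\begin{theorem}\label{B}
The following conditions on $A$ and $\gm$ are equivalent.
\begin{enumerate}
\item $A_f$ is cuspidal for some $f\in A\setminus\gm$.
\item The $K$-algebra $W_d$ embeds in $M_n(\CD(A_\gm))$ for some $n\geq 1$.
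\item Condition (\ref{T}) holds for one (equivalently, every) presentation $\CD(A_\gm)=F/\rel$.
\end{enumerate}
\end{theorem}

A $K$-algebra is called {\bf $d$-divisible} if it has a finitely generated subring $\Lambda$ such that, for each prime $p$, all representations of $\Lambda$ over fields of characteristic $p$ have dimension divisible by $p^d$.

\begin{theorem}\label{C}
(Varieties that are differentially equivalent to smooth ones) The following conditions on $A$ are equivalent.
\begin{enumerate}
\item $A$ is cuspidal.
\item $\CD(A)$ is Morita equivalent to $\CD(B)$ for some regular affine domain $B$.
\item $\CD(A)$ is $d$-divisible.
\end{enumerate}
In particular, smoothness of a normal affine variety depends only on the Morita class of its ring of differential operators.
\end{theorem}

For curves, $(1\Leftrightarrow 2)$ is in \cite{SS}. In higher dimension it was known that simplicity of $\CD(A)$ forces $A$ to be Cohen--Macaulay \cite{VdB}, and $(1\Leftrightarrow 2)$ was known {\em under the assumption that $\tA$ is regular}; see \cite{CS} and the survey \cite{BW}, Theorem 9.1. The point of Theorem \ref{C} is that regularity of $\tA$ is a conclusion. It does not follow from simplicity, as quotient singularities show. In fact, a homomorphism is enough for this conclusion.

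\begin{corollary}\label{D}
Suppose that there is a ring homomorphism $\CD(B)\ra M_n(\CD(A))$, where $B$ is a regular affine domain of dimension at least $d$. Then $A$ is cuspidal. In particular, if $X$ is normal and singular then $\CD(A)$ has no subalgebra isomorphic to $W_d$.
\end{corollary}

These results rest on the following theorem, in which the constant $\frac12$ is optimal.

\begin{theorem}\label{E}
Suppose that $A$ is not cuspidal, and let $\Lambda$ be a finitely generated subring of $\CD(A)$. Then, for all sufficiently large primes $p$, the ring $\Lambda$ has a representation over $\overline{\mathbb{F}}_p$ of dimension at most $\frac12p^d$.
\end{theorem}

Finally, the Morita class of $\CD(A)$ recognizes finite quotients of smooth varieties, together with the group.

\begin{theorem}\label{F}
Let $A$ be normal, $B$ be a regular affine domain, and $G$ be a finite group of $K$-automorphisms of $B$. If $\CD(A)$ is Morita equivalent to $\CD(B)^G$ then $A\simeq (B')^G$ for a regular affine domain $B'$ with an action of $G$ that is free over the smooth locus of $X$.
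\end{theorem}

For a regular algebra $A$ with $\CD(A)\simeq\CD(B)^G$, this follows from a theorem of Tikaradze \cite{T1}.

Reduction modulo large primes was applied to homomorphisms of Weyl algebras by Tsuchimoto \cite{Ts} and by Belov-Kanel and Kontsevich \cite{BK}, and to differential operators on smooth varieties by Tikaradze \cite{T1,T2}. Reduction modulo prime powers is used in \cite{CEW}. These arguments study the centre of the reduced algebra, as does our proof of Theorem \ref{F}. For a general singular variety there is no finitely generated model of $\CD(A)$ to reduce. We reduce only finitely many operators at a time, and let them act on the multiplicity spaces of the Frobenius direct image of the ring of functions. The link between such multiplicities and modules over differential operators goes back to Smith and Van den Bergh \cite{SV}.

In Section \ref{S2}, condition (\ref{T}) is shown to imply $d$-divisibility. Section \ref{S3} is devoted to Theorem \ref{E}. Theorems \ref{A}, \ref{B}, \ref{C} and Corollary \ref{D} are deduced in Section \ref{S4}, and Theorem \ref{F} is proved in Section \ref{S5}.

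\section{Defining relations and representations in prime characteristic}\label{S2}

In this section two sources of $d$-divisible algebras are found: condition (\ref{T}) (Proposition \ref{witt}) and Morita equivalence with differential operators on a smooth variety (Proposition \ref{mor}).

{\it Definition}. A $K$-algebra $\Gamma=F/\rel$, with $F$ free, has {\bf property $T_d$} if $1\in[F,F]+\rel^d$.

Property $T_1$ says that $1$ is a sum of commutators in $\Gamma$. In general, $T_d$ says that every trace on $F/\rel^d$ vanishes at $1$. Such traces occur in Quillen's description of cyclic cohomology in degree $2d-2$ \cite{Q2}, but no cyclic theory is needed below.

\begin{lemma}\label{funct}
Property $T_d$ does not depend on the presentation. If $\varphi:\Gamma\ra M_n(\Gamma')$ is a $K$-algebra homomorphism and $\Gamma$ has property $T_d$ then so has $\Gamma'$.
\end{lemma}

{\it Proof}. Let $\Gamma'=F'/\rel'$ be any presentation. Since $F$ is free, $\varphi$ lifts to $\Phi:F\ra M_n(F')$, and $\Phi(\rel)\subseteq M_n(\rel')$. The sum of the diagonal entries maps $[M_n(F'),M_n(F')]$ into $[F',F']$ and $M_n(\rel')^d$ into $(\rel')^d$. So (\ref{T}) gives $n\in[F',F']+(\rel')^d$, and we divide by $n$. The first statement is the case $\varphi={\rm id}$. $\Box$

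The next proof uses Grassmann variables in the manner of Rosset \cite{Ro}.

\begin{lemma}\label{weyl}
The Weyl algebra $W_d$ has property $T_d$.
\end{lemma}

{\it Proof}. Let $F=K\langle u_1,\ldots,u_{2d}\rangle$. The ideal $\rel$ is generated by the elements $c_{ij}-[u_i,u_j]$, where $(c_{ij})$ is an invertible skew-symmetric scalar matrix. Let $\mathcal{E}$ be the exterior algebra on $\theta_1,\ldots,\theta_{2d}$. In the ordinary tensor product $F\otimes\mathcal{E}$, put
$$u=\sum_iu_i\theta_i,\qquad c=\sum_{i<j}c_{ij}\theta_i\theta_j .$$
The element $c$ is central and $c-u^2\in\rel\otimes\mathcal{E}$. Hence $(c-u^2)^d\in\rel^d\otimes\mathcal{E}$. For $m\geq1$, write $u^{2m-1}=\sum_Iv_I\theta_I$, where the $\theta_I$ are monomials of odd degree. Then
$$2u^{2m}=u\cdot u^{2m-1}+u^{2m-1}\cdot u=\sum_{i,I}[u_i,v_I]\,\theta_i\theta_I\in[F,F]\otimes\mathcal{E}.$$
By the binomial formula, $c^d\in([F,F]+\rel^d)\otimes\mathcal{E}$. It remains to note that $c^d$ is a nonzero scalar multiple of $\theta_1\cdots\theta_{2d}$. $\Box$

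\begin{proposition}\label{witt}
An algebra $\Gamma$ with property $T_d$ is $d$-divisible.
\end{proposition}

{\it Proof}. Fix an equality in $F$,
\begin{equation}\label{cert}
1=\sum_i[a_i,b_i]+\sum_jr_{j1}\cdots r_{jd},\qquad r_{jl}\in\rel .
\end{equation}
All the $a_i,b_i,r_{jl}$ lie in $R\langle y_1,\ldots,y_s\rangle$, where the $y_i$ are among the free generators and $R$ is a finitely generated subring of $K$. After inverting an element, $R$ is smooth over $\mathbb{Z}$. Let $\Lambda$ be the image of $R\langle y_1,\ldots,y_s\rangle$ in $\Gamma$.

Let $\rho:\Lambda\ra M_n(k)$ be a representation, ${\rm char}\,k=p$. Extending $k$ and passing to composition factors, we may assume that $k$ is algebraically closed and $\rho$ is irreducible. Then $R$ acts through a homomorphism $\chi:R\ra k$. Let $O$ be the ring of Witt vectors of $k$ modulo $p^d$. It has characteristic $p^d$, and $O/pO=k$. By smoothness, $\chi$ lifts to $R\ra O$. Arbitrary lifts of the matrices $\rho(y_i)$ now define a homomorphism
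$$R\langle y_1,\ldots,y_s\rangle\ra M_n(O)$$
that reduces to $\rho$. It sends each $r_{jl}$ into $pM_n(O)$, so it kills the second sum in (\ref{cert}). Taking the trace of (\ref{cert}) gives $n=0$ in $O$, that is, $p^d\mid n$. $\Box$

\begin{lemma}\label{divhom}
If $\Gamma$ is $d$-divisible and there is a ring homomorphism $\Gamma\ra M_n(\Gamma')$, where $\Gamma'$ is a $K$-algebra, then $\Gamma'$ is $d$-divisible.
\end{lemma}

{\it Proof}. Let $\Lambda\subseteq\Gamma$ be as in the definition. Let $\Lambda'\subseteq\Gamma'$ be generated by $\frac1n$ and the entries of the images of finitely many generators of $\Lambda$. A representation of $\Lambda'$ of dimension $m$ in characteristic $p$ gives a representation of $\Lambda$ of dimension $nm$, and $p\nmid n$. Hence $p^d\mid m$. $\Box$

Let $B$ be a regular affine domain of dimension $e$. For a large enough finitely generated subring $R\subseteq K$ we have $B=K\otimes_RB_R$, where $B_R$ is smooth over $R$ with geometrically integral fibres. Let $\CD_R(B)$ be the subring of $\CD(B)$ generated by $B_R$ and $\Der_R(B_R)$. It is a finitely generated ring, and its associated graded ring is the symmetric algebra of $\Der_R(B_R)$. For a homomorphism from $R$ to an algebraically closed field $k$ of characteristic $p$, put $B_k=k\otimes_RB_R$ and $\CD_k(B)=k\otimes_R\CD_R(B)$. The latter is the ring of {\em crystalline} differential operators on $Y=\Spec(B_k)$, and it is a domain. We use the following fact (\cite{BMR}, Lemma 1.3.2 and Theorem 2.2.3).
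\begin{itemize}
\item {\em The centre of $\CD_k(B)$ is the ring of functions on the Frobenius twist $T^*Y^{(1)}$ of the cotangent bundle, and $\CD_k(B)$ is an Azumaya algebra of rank $p^{2e}$ over it.}
\end{itemize}
Here $Y^{(1)}=\Spec(B_k^p)$, and the description of the centre is compatible with localization. Throughout, $C^p$ is the subring of $p$th powers of a commutative ring $C$ of characteristic $p$.

\begin{proposition}\label{mor}
Let $B$ be a regular affine domain of dimension $e$. Every algebra that is Morita equivalent to $\CD(B)$ is $e$-divisible.
\end{proposition}

{\it Proof}. Such an algebra has the form $\ve M_n(\CD(B))\ve$ for a full idempotent $\ve$. Enlarge $R$ so that $\ve\in M:=M_n(\CD_R(B))$ and $1=\sum a_i\ve b_i$ with $a_i,b_i\in M$. Put $\Lambda=\ve M\ve$. Let $y$ run through a finite set of ring generators of $M$ that contains $1$. Inserting $\sum a_i\ve b_i$ between the letters of a word shows that $\Lambda$ is generated by the elements $\ve y\ve$, $\ve ya_j\ve$, $\ve b_iy\ve$ and $\ve b_iya_j\ve$.

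Let $V$ be a representation of $\Lambda$ over a field $k$ of characteristic $p$. As before, we may assume that $k$ is algebraically closed and $R$ acts through $R\ra k$. Put $M_k=k\otimes_RM$. Then $V=\ve V'$ for the finite dimensional $M_k$-module $V'=M_k\ve\otimes_{\ve M_k\ve}V$. It suffices to show that $p^e$ divides $\dim\ve V''$ for every simple $M_k$-module $V''$.

The algebra $M_k$ is Azumaya of degree $np^e$ over a domain $Z$, and $V''$ is the standard module of one of its fibres $M_{np^e}(k)$. So the projective $Z$-module $\ve M_k$ has rank $np^e\dim\ve V''$. Over the field of fractions of $Z$, the algebra $M_k$ becomes $M_n(H)$, where $H$ is a division algebra of dimension $p^{2e}$. Every right ideal of $M_n(H)$ has dimension divisible by $np^{2e}$. Comparing the two computations gives $p^e\mid\dim\ve V''$. $\Box$

\section{Small representations of differential operators on a singular variety}\label{S3}

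The proof of Theorem \ref{E} has two parts. Lemma \ref{red} transfers the data to a complete local ring $S$ of characteristic $p$, and Proposition \ref{kunz} bounds the multiplicities in $S$ as an $S^p$-module.

\begin{lemma}\label{red}
Let $\Lambda$ be a finitely generated subring of $\CD(A)$ and $\gm$ be a maximal ideal of $A$. There is an integer $N$ with the following property. For each sufficiently large prime $p$ there is a reduced complete Noetherian local ring $(S,\gn)$, equidimensional of dimension $d$, with coefficient field $k=\overline{\mathbb{F}}_p$ and normalization $\tS$, such that:
\begin{enumerate}
\item there is a ring homomorphism $\Lambda\ra\End_{S^p}(S)$;
\item there are an $S$-regular sequence $z=(z_1,\ldots,z_t)$ in $\gn$ and an element $u\in S$ with $\gn u\subseteq(z)$ and $u\notin(z)+\gn^N$;
\item $\gn\cap\tS^p\subseteq\gn^N$;
\item if $S$ is Cohen--Macaulay and $\tS$ is a regular local ring, then $A_\gm$ is Cohen--Macaulay and $\tA_\gm$ is a regular local ring.
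\end{enumerate}
\end{lemma}

{\it Proof}. {\em Choices in characteristic zero}. Take a maximal $A_\gm$-regular sequence $z_1,\ldots,z_t\in\gm$, and $u\in A$ representing a nonzero element of the socle of $A_\gm/(z)$. Replacing $A$ by some $A_f$ with $f\notin\gm$, we may assume that $z$ is $A$-regular and $\gm u\subseteq(z)$. By Krull's intersection theorem and the Artin--Rees lemma, there are $N$ and $M$ with
\begin{equation}\label{AR}
u\notin(z)+\gm^N,\qquad \gm^M\tA\cap A\subseteq\gm^N .
\end{equation}
Put $\ell=\dim_K\tA/\gm\tA$. Let $\gm_1,\ldots,\gm_h$ be the maximal ideals of $\tA$ over $\gm$. Fix algebra generators $x_1,\ldots,x_n\in\gm$ of $A$, and a finite set of generators of $\Lambda$, all of order at most $s$.

{\em A model}. Choose a finitely generated subring $R\subseteq K$ and models $A_R=R[x_1,\ldots,x_n]\subseteq\tA_R$ of $A\subseteq\tA$, with $\tA_R$ finite over $A_R$. We take $R$ so large that $z$, $u$, the $\gm_i$, their pairwise comaximality and the inclusions $\gm u\subseteq(z)$, $\gm\subseteq\gm_i$ are defined over $R$. The same letters are used for the ideals over $R$ and for their reductions.

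We may also assume that $\delta(x^\alpha)\in A_R$ for $|\alpha|\leq s$ and each chosen generator $\delta$ of $\Lambda$. Then $\delta(A_R)\subseteq A_R$. Indeed, as in \cite{Bav}, Lemma 5.2, the operators $[\delta,x_j]$ preserve $A_R$ by induction on $s$, and $\delta(x_ja)=x_j\delta(a)+[\delta,x_j](a)$.

By generic freeness, after inverting an element of $R$ the following $R$-modules are free: $\tA_R/A_R$; the quotients of $A_R$ by $(z_1,\ldots,z_i)$ for $0\leq i\leq t$, by $\gm^N$, by $(z)+\gm^N$ and by $(z,u)+\gm^N$; and the quotients of $\tA_R$ by $\gm_i$, $\gm_i^2$, $\gm\tA_R$, $\gm^M\tA_R$ and $A_R+\gm^M\tA_R$. Consequently, every base change $R\ra k$ preserves the regularity of $z$, both statements in (\ref{AR}), the number $\ell$, and the embedding dimensions at the distinct maximal ideals $\gm_i$. After inverting one more element, $A_k=k\otimes_RA_R$ is a domain of dimension $d$ with normalization $\tA_k=k\otimes_R\tA_R$, since geometric integrality and normality of fibres are constructible conditions (\cite{EGA}, 9.7.7 and 9.9.4).

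{\em Reduction}. A homomorphism $R\ra k=\overline{\mathbb{F}}_p$ exists for all large $p$. Let also $p>\max(s,\ell M)$, and let $S$ be the completion of $A_k$ at $\gm$. By excellence, $S$ is reduced and equidimensional, and $\tS=S\otimes_{A_k}\tA_k$. Statement 2 is clear. It shows that $S$ has the same depth $t$ as $A_\gm$, and statement 4 follows from this and the preservation of the embedding dimensions at the $\gm_i$.

The ring $\Lambda$ acts on $A_R$, hence on $A_k$. For a chosen generator $\delta$ and $a\in A_k$, we have $[a^p,\delta]=({\rm ad}\,a)^p(\delta)=0$ because $p>s$. So $\Lambda$ acts by $A_k^p$-linear maps. Such maps are $\gm$-adically continuous and extend to $S^p$-linear maps of $S$. This gives statement 1.

Finally, let $b\in\tS$ and $b^p\in\gn$. Then $b$ is nilpotent in the $\ell$-dimensional algebra $\tS/\gn\tS$, so $b^\ell\in\gn\tS$. Therefore $b^p\in\gn^M\tS\cap S\subseteq\gn^N$, which is statement 3. $\Box$

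The next proposition is a variant of Kunz's theorem that a reduced Noetherian ring of characteristic $p$ is regular iff it is flat over its subring of $p$th powers \cite{Ku}. The socle argument in Step 3 is that of Koh and Lee \cite{KL}.

\begin{proposition}\label{kunz}
Let $S$ be as in Lemma \ref{red}, and write
$$S\simeq M_1^{n_1}\oplus\cdots\oplus M_m^{n_m},\qquad n_j\geq1,$$
where the $M_j$ are pairwise non-isomorphic indecomposable $S^p$-modules. If $n_j>\frac12p^d$ for all $j$ then $S$ is Cohen--Macaulay and $\tS$ is a regular local ring.
\end{proposition}

{\it Proof}. Put $E=\End_{S^p}(S)$, and let $C$ be the centre of $E$. An element of $C$ commutes with all multiplications by elements of $S$, so it is such a multiplication itself. Thus $S^p\subseteq C\subseteq S$. Since $S$ is finite over $S^p$, the ring $C$ is Noetherian and local, with maximal ideal $\gn_C=\gn\cap C$.

{\em Step 1: $E\simeq M_{p^d}(C)$ and $C\subseteq\tS^p$.} The total quotient ring of $S$ is a product of fields $L=\prod L_i$, and that of $S^p$ is $L^p=\prod L_i^p$. Each $L_i$ is finite over the field of fractions of a power series ring in $d$ variables over the perfect field $k$, so $[L_i:L_i^p]=p^d$. Let $r_{ij}$ be the dimension of $L_i^p\otimes_{S^p}M_j$ over $L_i^p$. Then
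$$\sum_jn_jr_{ij}=p^d\quad\text{for each } i.$$
By the hypothesis, for each $i$ exactly one $r_{ij}$ is nonzero, and for this $j$ we have $r_{ij}=1$ and $n_j=p^d$. The modules $M_j$ are nonzero and torsion-free, so every $j$ occurs in this way. It also follows that ${\rm Hom}_{S^p}(M_j,M_l)=0$ for $j\neq l$, and that $C_j=\End_{S^p}(M_j)$ embeds in the product of those $L_i^p$ with $r_{ij}=1$. In particular $C_j$ is commutative. Hence $E\simeq\prod_jM_{p^d}(C_j)$ and $C\simeq\prod_jC_j$. As $C$ is local, $m=1$, and so $C\subseteq L^p$. Being integral over $S^p$, the ring $C$ lies in the normalization $\tS^p$ of $S^p$.

{\em Step 2: $S$ is a free $C$-module.} The map $S\ra E$ that sends an element to the multiplication by it is $C$-linear, and $\varphi\mapsto\varphi(1)$ is a $C$-linear left inverse. So $S$ is a direct summand of the free $C$-module $E$, and $C$ is local.

{\em Step 3: $C$ is regular.} By Step 1 and Lemma \ref{red}.(3), $\gn_C\subseteq\gn^N$. Let $P_\bullet$ be the minimal free resolution of $k$ over $C$. By Step 2, $S\otimes_CP_\bullet$ is a free resolution of $S/\gn_CS$ over $S$, and its differentials have entries in $\gn^N$. Take $z$ and $u$ from Lemma \ref{red}.(2), and put $\overline{S}=S/(z)$. This module has projective dimension $t$, so
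$$H_{t+1}(\overline{S}\otimes_CP_\bullet)={\rm Tor}^S_{t+1}(\overline{S},S/\gn_CS)=0 .$$
Suppose that $P_{t+1}\neq0$, and let $v$ be an element of a basis. Then $u\otimes v$ is a cycle, because $\gn u\subseteq(z)$. It is not a boundary, because $u\notin(z)+\gn^N$. This contradiction shows that $P_{t+1}=0$. So $C$ is regular by Serre's theorem.

In particular $C$ is normal. Since $S^p\subseteq C\subseteq\tS^p$, we get $C=\tS^p\simeq\tS$. Thus $\tS$ is a regular local ring. The ring $S$ is finite and free over $C$, hence Cohen--Macaulay. $\Box$

{\bf Proof of Theorem \ref{E}}. As $A$ is not cuspidal, there is a maximal ideal $\gm$ such that either $A_\gm$ is not Cohen--Macaulay or $\tA_\gm$ is not a regular local ring. Apply Lemma \ref{red} to $\Lambda$ and $\gm$. By statement 4 of the lemma and Proposition \ref{kunz}, some multiplicity $n_j$ is at most $\frac12p^d$. The ring $S^p$ is complete with algebraically closed residue field $k$, so each $\End_{S^p}(M_j)$ is a local ring with residue field $k$. Therefore
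$$E/{\rm rad}(E)\simeq M_{n_1}(k)\times\cdots\times M_{n_m}(k),$$
and $\Lambda\ra E\ra M_{n_j}(k)$ is the required representation. $\Box$

{\it Example}. Let $d\geq2$ and let $A$ be the algebra of even polynomials in $d$ variables. Let $\Lambda\subseteq\CD(A)$ be the even part of the Weyl algebra over $\mathbb{Z}[\frac12]$. Its irreducible representations over $k=\overline{\mathbb{F}}_p$ are the spaces of invariants in simple modules over the skew group ring of $\{\pm1\}$ and the Weyl algebra over $k$. Away from the origin of the spectrum of the centre they have dimension $p^d$. At the origin they are the even and odd parts of $k[x_1,\ldots,x_d]/(x_1^p,\ldots,x_d^p)$, of dimensions $\frac12(p^d\pm1)$. So the constant $\frac12$ in Theorem \ref{E} cannot be lowered.

\section{Criteria of regularity via the ring of differential operators}\label{S4}

We now combine the two previous sections. Recall that differential operators commute with localization, so $\CD(A_\gm)=\bigcup_{f\notin\gm}\CD(A_f)$ inside $\CD(Q)$.

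{\bf Proof of Theorem \ref{B}}. $(1\Rightarrow2)$ The ring $\tA_\gm$ is regular and local. Put $\Gamma=\CD(\tA_\gm)$. A regular system of parameters and the corresponding partial derivatives generate a copy of $W_d$ in $\Gamma$. The rings $\Gamma$ and $\CD(A_\gm)$ are simple; for the second one this follows from Theorem \ref{BZN} by localization. As in \cite{SS}, consider the bimodules
$$P=\{\delta\in\CD(Q)\,|\,\delta(\tA_\gm)\subseteq A_\gm\},\qquad P'=\{\delta\in\CD(Q)\,|\,\delta(A_\gm)\subseteq\tA_\gm\}.$$
The first contains the conductor and the second contains $1$. So $PP'$ and $P'P$ are nonzero ideals, whence $PP'=\CD(A_\gm)$ and $P'P=\Gamma$. Thus the right ideal $P$ of $\Gamma$ is a progenerator of rank one with $\End_\Gamma(P)=\CD(A_\gm)$.

The ring ${\rm gr}\,\Gamma$ is a polynomial ring over the regular local ring $\tA_\gm$. By Quillen's theorem (\cite{Q1}, \S6, Theorem 7), $K_0(\Gamma)\simeq K_0(\tA_\gm)=\mathbb{Z}$. Hence $P\oplus\Gamma^a\simeq\Gamma^{a+1}$ for some $a$, and then $P^m\oplus\Gamma^a\simeq\Gamma^{a+m}$ for all $m$. A sum of copies of $P$ is therefore free, by a standard argument (cf.\ \cite{La}). Namely, take $m\geq a$ with $P^m\simeq P''\oplus\Gamma^a$, which is possible as $P$ is a generator. Then
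$$P^{2m}\simeq P''\oplus\Gamma^a\oplus P^m\simeq P''\oplus\Gamma^{a+m}\simeq P^m\oplus\Gamma^m\simeq\Gamma^{2m}.$$
So $M_{2m}(\CD(A_\gm))\simeq M_{2m}(\Gamma)$, and this algebra contains $W_d$.

$(2\Rightarrow3)$ Apply Lemmas \ref{weyl} and \ref{funct}.

$(3\Rightarrow1)$ By Proposition \ref{witt}, $\CD(A_\gm)$ is $d$-divisible. The subring $\Lambda$ from the definition is finitely generated, so it lies in some $\CD(A_f)$ with $f\notin\gm$. It has no representation of dimension at most $\frac12p^d$ in characteristic $p$. By Theorem \ref{E}, $A_f$ is cuspidal. $\Box$

{\bf Proof of Theorem \ref{A}}. For a normal algebra $A$, condition 1 of Theorem \ref{B} says that $X$ is smooth in a neighbourhood of $\gm$. This is equivalent to regularity of $A_\gm$. $\Box$

{\bf Proof of Theorem \ref{C}}. $(1\Rightarrow2)$ is Theorem \ref{BZN}.

$(2\Rightarrow3)$ Let $e=\dim B$. The Gelfand--Kirillov dimension is a Morita invariant, and it equals $2e$ for $\CD(B)$. For $\CD(A)$ it is at least $2d$, which is its value on the subalgebra $\gD(A)$ (\cite{Bav}, Lemma 3.9). So $e\geq d$, and Proposition \ref{mor} applies.

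$(3\Rightarrow1)$ follows from Theorem \ref{E}. $\Box$

{\bf Proof of Corollary \ref{D}}. By Proposition \ref{mor} and Lemma \ref{divhom}, $\CD(A)$ is $d$-divisible. Now use Theorem \ref{C}. $\Box$

{\it Remark}. The exponent $d$ in Theorem \ref{B} cannot be changed. For $d\geq2$, the product of a nodal curve and an affine $(d-1)$-space is not cuspidal, but its ring of differential operators contains $W_{d-1}$ and so has property $T_{d-1}$. On the other hand, $\CD(A_\gm)$ {\em never} has property $T_{d+1}$. Indeed, by Lemma \ref{red}.(1), each of its finitely generated subrings acts, for large $p$, on a field $L_i$ as in the proof of Proposition \ref{kunz}. This is a representation of dimension $p^d$ over $L_i^p$, which Proposition \ref{witt} would forbid.

For natural differential operators the criterion holds without normality.

\begin{corollary}
The local ring $A_\gm$ is regular iff $\gD(A_\gm)$ has property $T_d$.
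\end{corollary}

{\it Proof}. If $A_\gm$ is regular then $\gD(A_\gm)=\CD(A_\gm)$ (\cite{Bav}, Section 4), and Theorem \ref{B} applies. Otherwise $\gm$ contains a minimal prime $\gq\neq0$ of the Jacobian ideal. Natural derivations preserve the Jacobian ideal (\cite{Bav}, Lemma 2.7), hence also $\gq$, as the characteristic is zero. This gives a homomorphism $\gD(A_\gm)\ra\CD((A/\gq)_\gm)$. Since $\dim A/\gq<d$, the target does not have property $T_d$: this is the Remark if $\gq\neq\gm$, and it is clear if the target is $K$. By Lemma \ref{funct}, neither does $\gD(A_\gm)$. $\Box$

\section{Differential operators on a quotient of a smooth variety by a finite group}\label{S5}

Under the hypothesis of Theorem \ref{F}, the ring $\CD(A)$ has a finitely generated model. The idea is that the centre of its reduction contains the cotangent bundle of the smooth locus of $X$ as an open part of its spectrum. The zero section then exhibits a cover of $X$ as a retract of a smooth variety.

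As in \cite{T1}, we use two facts about $G$-torsors in characteristic $p\nmid|G|$.
\begin{itemize}
\item[(a)] {\em A $G$-torsor on the cotangent bundle of a smooth variety is the pullback of its restriction to the zero section} (\cite{T1}, Lemma 1). The statement is local on the base, because an isomorphism that is the identity over the zero section is unique.
\item[(b)] {\em If $U_R$ is the complement of a relative normal crossings divisor in a smooth proper scheme over a domain $R$ with $|G|^{-1}\in R$, then specialization is a bijection between the isomorphism classes of $G$-torsors on geometric fibres of $U_R$} (\cite{SGA}, XIII, 2.9 and 2.10).
\end{itemize}

{\bf Proof of Theorem \ref{F}}. The units of $\CD(B)$ lie in $B$, so $G$ acts on the simple ring $\CD(B)$ by outer automorphisms. Hence $\CD(B)\rtimes G$ is simple and Morita equivalent to $\CD(B)^G$ (\cite{Mo}, Chapter 2). So we may write
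$$\CD(A)=\ve M_n(\CD(B)\rtimes G)\ve$$
with a full idempotent $\ve$. Let $U$ be the smooth locus of $X$, and cover it by finitely many open sets $\Spec(A_f)$. There are finitely many connected $G$-torsors $U_1,\ldots,U_m$ over $U$ (a priori, possibly none). Let $B_j$ be the normalization of $A$ in the function field of $U_j$. Then $A=B_j^G$, and we must show that some $B_j$ is regular.

{\em Step 1: a model.} Choose a finitely generated subring $R\subseteq K$ with $|G|^{-1}\in R$ over which all these data are defined, together with a normal crossings compactification of $U$. We arrange that $\ve$ is full over $R$ and that $G$ acts faithfully on the fibres of $B_R$. We also arrange that the geometric fibres of $A_R$ and of the $B_{j,R}$ are normal domains, that $U_R$ is the smooth locus in each fibre, and that a fibre of $B_{j,R}$ is regular only if $B_j$ is.

The subring $\Lambda=\ve M_n(\CD_R(B)\rtimes G)\ve$ of $\CD(A)$ is finitely generated, as in the proof of Proposition \ref{mor}, and $K\Lambda=\CD(A)$. Enlarging $R$ to $R'$ replaces $\Lambda$ by $R'\Lambda$. So we may assume, for each $f$, that $A_R\subseteq\Lambda\subseteq\CD_R(A_f)$ and that $\Lambda$ contains generators of the $A_R[f^{-1}]$-module $\Der_R(A_R[f^{-1}])$. The powers of $f$ form an Ore set in $\Lambda$, since ${\rm ad}\,f$ is locally nilpotent. Hence $\Lambda[f^{-1}]=\CD_R(A_f)$. Fix a homomorphism $R\ra k=\overline{\mathbb{F}}_p$ and put $\Lambda_k=k\otimes_R\Lambda$. Then
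\begin{equation}\label{loc}
\Lambda_k[f^{-1}]=\CD_k(A_f).
\end{equation}

{\em Step 2: the centre.} Let $\tZ$ be the centre of $\CD_k(B)$. It is a smooth affine domain on which $G$ acts faithfully. So $\CD_k(B)\rtimes G$ has centre $Z=\tZ^G$, is torsion-free over $Z$, and becomes simple over the field of fractions of $Z$. The same is true of $\Lambda_k$.

The map $\Lambda_k\ra\Lambda_k[f^{-1}]$ is injective. Otherwise its kernel would contain a nonzero element of $Z$, so $f$ would be nilpotent, contrary to (\ref{loc}). It follows that $A_k^p\subseteq Z$ and that $Z[f^{-p}]$ is the centre of $\CD_k(A_f)$. Therefore the preimage of $U_k^{(1)}$ under $\Spec(Z)\ra\Spec(A_k^p)$ is $T=T^*U_k^{(1)}$. Moreover $\Lambda_k$, and with it $\CD_k(B)\rtimes G$, is Azumaya over $T$.

{\em Step 3: $G$ acts freely over $T$.} Put $e=\dim B$. Let $\tZ(y)$ be the fibre of the $Z$-algebra $\tZ$ at a closed point $y\in T$. The fibre of $\CD_k(B)\rtimes G$ at $y$ is
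$$\bigl(\CD_k(B)\otimes_{\tZ}\tZ(y)\bigr)\rtimes G .$$
It is a simple algebra whose dimension is the generic rank $|G|^2p^{2e}$. So $\dim\tZ(y)=|G|$. Also, $\tZ(y)$ is reduced, since its nilradical generates a nilpotent ideal of this algebra. Thus the orbit over $y$ has $|G|$ points, and $\Spec(\tZ)$ restricts to a connected $G$-torsor over $T$. By (a), this torsor is $T\times_{U_k^{(1)}}U'$ for a connected $G$-torsor $U'$ over $U_k^{(1)}$.

{\em Step 4: the retraction.} Let $B'_k$ be the normalization of $A_k^p$ in the function field of $U'$. The complement of $U'$ in $\Spec(B'_k)$ has codimension at least two, so $B'_k={\cal O}(U')$. By pullback, $B'_k$ lies in the field of fractions of $\tZ$. It is integral over $A_k^p\subseteq\tZ$, and $\tZ$ is normal, so $B'_k\subseteq\tZ$. Restriction to the zero section of $T\times_{U_k^{(1)}}U'$ is a $k$-algebra homomorphism
$$\tZ\ra{\cal O}(U')=B'_k$$
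that is the identity on $B'_k$. A retract of a formally smooth algebra is formally smooth, so $B'_k$ is regular.

The Frobenius map identifies the ring $A_k$ with $A_k^p$, and hence $U'$ with a connected $G$-torsor over $U_k$. By (b), this torsor is the reduction of some $U_j$. Then $k\otimes_RB_{j,R}\simeq B'_k$ is regular, so $B'=B_j$ is regular by the choice of $R$. $\Box$

\end{document}
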